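\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lm}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\Ga}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\de}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\al}{\alpha}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\ovr}{\overline}
\newcommand{\cU}{\mathcal U}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\bn}{\mathbf n}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title[Hypersurfaces with ordered curvature]{Symmetry and linear stability for convex hypersurfaces with ordered curvature via parallel surfaces}
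\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a closed hypersurface $M\subset\RR^{n+1}$ and an elliptic function $F$ of its principal curvatures such that
$$
F(\ka(x,b))\le F(\ka(x,a))
$$
whenever $(x,a)$ and $(x,b)$ are the lower and upper ends of a vertical chord. Li and Nirenberg conjectured that, if $M$ is convex, then it is symmetric about a horizontal hyperplane.

We prove this conjecture in every dimension, for $M$ of class $C^3$ and $F$ of class $C^2$. We assume neither concavity nor a variational structure for $F$, and vertical lines may touch $M$ to infinite order. The method also gives a linear stability estimate.

Finally, we show that for $n\ge3$ symmetry may fail if one only asks that $M$ lie on one side of each of its vertical tangent hyperplanes, although this is known to be enough for the mean curvature.
\end{abstract}

\maketitle

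\section{Introduction}

In this paper we use parallel surfaces to settle a conjecture of Li and Nirenberg on the reflection symmetry of convex hypersurfaces. We also obtain a quantitative form of that symmetry, and we show by an example that our convexity assumption cannot be dropped.

Let $n\ge2$. We write points of $\RR^{n+1}$ as $X=(x,t)$, with $x\in\RR^n$, and call $e=(0,1)$ the vertical direction. Let $M$ be a {\it closed hypersurface}, that is a compact, connected, embedded one without boundary. We denote by $G$ the domain that it bounds, by $\nu$ its outward unit normal and by $\ka=(\ka_1,\dots,\ka_n)$ its principal curvatures, which are positive on spheres. Throughout the paper, $\cU\subset\RR^n$ is an open convex set, invariant under permutations and containing $\ka(M)$, and $F$ is a symmetric function that is {\it elliptic}:
\begin{equation}\label{elliptic}
F\in C^2(\cU)\quad\mbox{and}\quad \pa F/\pa\ka_i>0\ \mbox{ in }\cU,\quad i=1,\dots,n.
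\end{equation}
By the theorems of Chern \cite{Ch} and Aleksandrov \cite{Al}, $M$ is a sphere if $F(\ka)$ is constant. The {\it Li--Nirenberg problem} is a one-directional version of this fact. One assumes that the curvature is {\it ordered}, namely that
\begin{equation}\label{ordered}
F(\ka(x,b))\le F(\ka(x,a))
\end{equation}
whenever $(x,a),(x,b)\in M$, $a<b$, and the open segment joining these points lies in $G$. The question is whether $M$ is symmetric about a horizontal hyperplane.

For the mean curvature, Li \cite{Li1} obtained symmetry when the curvature has a regular extension to $\RR^{n+1}$ that is monotone in $t$. Li and Nirenberg \cite{LN1,LN2} observed that \eqref{ordered} alone is not enough, and considered two further assumptions:
\begin{enumerate}
\item[(S)] $M$ lies on one side of each of its vertical tangent hyperplanes;
\item[(T)] vertical lines have contact of finite order with $M$.
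\end{enumerate}
By the method of moving planes, they proved symmetry for a class of elliptic functions $F$, under (T) and a local convexity condition \cite{LN2}. Condition (T) enters through a variant of Hopf's lemma, in which the curvatures of two graphs are compared at different points.

Li, Yan and Yao \cite{LYY} then showed that for the mean curvature (S) suffices by itself. Li \cite{Li2} conjectured the analogous statements for the elementary symmetric functions $\si_m$ and for more general curvature functions, and pointed out that both were open even for convex $M$. The case of a convex surface in $\RR^3$ and an arbitrary elliptic $F$ is stated in \cite{Li3} as a conjecture of Li and Nirenberg. Recently, Ghomi \cite{Gh} settled the case $F=\si_m$ for convex hypersurfaces of class $C^2$. The proofs in \cite{LYY} and \cite{Gh} are variational, and a general $F$ is not the first variation of a functional.

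In Theorem \ref{th:symmetry} we prove that {\it a closed convex hypersurface of class $C^3$ satisfying \eqref{ordered} is symmetric, for every $F$ as in \eqref{elliptic}}. In fact, convexity can be replaced by (S) and the bound
\begin{equation}\label{almostconvex}
\ka_i\ge-\La\,|\nu\cdot e|\ \mbox{ on } M,\quad i=1,\dots,n,
\end{equation}
for some $\La\ge0$. This bound is a restriction only near the points where the tangent hyperplane is vertical. In Theorem \ref{th:stability} we show that, for convex $M$, the midpoints of the vertical chords lie in a horizontal slab whose width is bounded linearly by a seminorm of $F(\ka)$.

Condition \eqref{almostconvex} is close to optimal. For $n\ge3$ and the concave function $F=\si_2/\si_1$, Theorem \ref{th:example} provides a smooth non-symmetric hypersurface that satisfies (S), \eqref{ordered}, and \eqref{almostconvex} with $|\nu\cdot e|$ replaced by any power $|\nu\cdot e|^\gamma$, $0<\gamma<1$. Thus, the theorem of \cite{LYY} does not extend to general curvature functions.

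Our strategy comes from the work of Ciraolo, Magnanini and Vespri \cite{CMV} on Serrin's problem. Instead of seeking a contradiction at a boundary point, they bound the asymmetry by a defect measured on a surface parallel to the boundary, keeping track of the dependence on its distance $\de$. The overdetermined condition then makes the bound vanish as $\de\to0^+$. We borrow this scheme, though none of the results of \cite{CMV}. Here, the parallel surfaces are those of the projection of $G$ on $\RR^n$, and the defect is the mismatch between the normals of the upper part of $M$ and of the reflected lower part.

For the mean curvature, comparison by means of a vanishing boundary flux goes back to Concus and Finn \cite{CF} and Giusti \cite{Gi}, and the decay of that mismatch was proved and used in \cite{LYY}. The new ingredient is Lemma \ref{lm:div}: for {\it any} elliptic $F$, the difference of the curvatures of two graphs is a divergence, up to errors that remain under control when the graphs become vertical. The way we use it is analogous to the weak maximum principle at infinity of \cite{PRS}.

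Section 2 contains the notation and an outline of the argument. In Section 3 we prove the estimates on parallel sets, from which symmetry and stability are derived in Section 4. The counterexample is constructed in Section 5.

\section{A route to symmetry: the shadow and its parallel surfaces}

Let $M$ be a closed hypersurface of class $C^3$ satisfying (S). The {\it shadow} $\Om$ of $M$ is the projection of $G$ on $\RR^n$, and we set $\Ga=\pa\Om$. By \cite[Proposition 2]{LYY}, $\nu\cdot e$ vanishes exactly at the points of $M$ that lie over $\Ga$, and the rest of $M$ consists of two graphs over $\Om$. Thus,
\begin{equation}\label{bigraph}
G=\{(x,t):x\in\Om,\ -g(x)<t<f(x)\},
\end{equation}
with $f,g\in C^3(\Om)$ bounded. (For convex $M$ all this is elementary.) By (S), $\ovr\Om$ has a supporting hyperplane at each boundary point, so that $\Om$ is convex. Since $M$ may contain vertical segments, $f$ and $g$ need not be continuous up to $\Ga$.

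A function on $\Om$ will be called a {\it cap} if it is the upper function in \eqref{bigraph} for some closed $C^3$ hypersurface with shadow $\Om$ that satisfies (S). The function $g$ is also a cap, as one sees by reflecting $M$. For a cap $f$ we set
$$
\phi_f=(1+|Df|^2)^{-1/2},\qquad \nu_f=\phi_f\,(-Df,1).
$$
The principal curvatures of its graph are the eigenvalues of
\begin{equation}\label{shape}
S[f]=-\phi_f\,P_f\,D^2f\,P_f,\qquad P_f=(I+Df\otimes Df)^{-1/2}.
\end{equation}
The cap is {\it admissible} if they range in a compact subset of $\cU$, and we then denote by $F[f]$ the value of $F$ at them. With these notations, \eqref{ordered} reads
$$
F[f]\le F[g]\ \mbox{ in }\Om,
$$
and $M$ is symmetric about a horizontal hyperplane if and only if $u=f-g$ is constant.

We also write $F(S)$ for the value of $F$ at the eigenvalues of a self-adjoint operator $S$ on an $n$-dimensional Euclidean space. This function is of class $C^2$, and its gradient $F'(S)$ has the same eigenvectors as $S$, with eigenvalues $\pa F/\pa\ka_i$ (see \cite{Ba}). The letter $\cK$ will denote a compact, convex, permutation-invariant subset of $\cU$. The operators with eigenvalues in $\cK$ form a convex set (see \cite{Da}).

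Hence, for two admissible caps, we can integrate $F'$ along the segment from $S[g]$ to $S[f]$. By \eqref{shape}, we obtain that
\begin{equation}\label{linear}
F[f]-F[g]=-a^{ij}u_{ij}+b\cdot Du\ \mbox{ in }\Om,\qquad u=f-g.
\end{equation}
On any set where $Df$ and $Dg$ are bounded, this operator is uniformly elliptic with bounded coefficients. The relevant constants depend only on $n$, on $F$, on a set $\cK$ containing the curvatures, and on the gradient bound.

Let $d$ be the distance from $\Ga$ and, for small $\de>0$, let
$$
\Om^\de=\{x\in\Om:d(x)>\de\},\qquad\Ga^\de=\pa\Om^\de .
$$
The set $\Om^\de$ is convex, and hence the area of the parallel surface $\Ga^\de$ does not exceed that of $\Ga$. The proof of symmetry consists of four steps.
\begin{enumerate}[(i)]
\item On $\Ga^\de$, the normals of any two caps differ by $O(\sqrt\de)$.
\item An integral of $(u-k)_+$ on $\Om^\de$ is bounded by that difference, with a constant independent of $\de$. The bound is effective when $F[g]-F[f]$ exceeds a positive multiple of $\phi_f$.
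\item Under \eqref{almostconvex}, such a margin can be created near $\Ga$ by a small vertical stretching.
\item Letting $\de\to0^+$, we find that $u$ attains its supremum inside $\Om$, where \eqref{linear} is available.
\end{enumerate}

\section{Estimates on parallel sets}

We begin with step (i), which is essentially Claim 2 in \cite[Section 3]{LYY}. We include its short proof.

\begin{lm}\label{lm:normals}
Let $f$ and $g$ be caps on $\Om$, whose hypersurfaces satisfy the interior ball condition with radius $r$. Then
$$
\phi_f,\ \phi_g\le\sqrt{2d/r}\quad\mbox{and}\quad|\nu_f-\nu_g|\le2\sqrt{2d/r}\quad\mbox{in }\Om .
$$
\end{lm}

\begin{proof}
Let $y\in\Ga$ be a point nearest to $x$, and let $\bn$ be the horizontal outward unit normal of a hyperplane supporting $\Om\times\RR$ over $y$. The ball of radius $r$ centered at $(x,f(x))-r\nu_f(x)$ lies in $\Om\times\RR$. Hence $r(1-\nu_f\cdot\bn)\le d(x)$, that is $|\nu_f-\bn|^2\le2d(x)/r$. The same holds for $g$, and the assertions follow.
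\end{proof}

The next lemma is the core of the paper. In it, functions of $x$ are regarded as functions on $\Om\times\RR$ that do not depend on $t$. In particular, the divergence of a field $V:\Om\to\RR^{n+1}$ equals that of its horizontal part.

\begin{lm}\label{lm:div}
Let $f$ and $g$ be admissible caps on $\Om$ and set
$$
u=f-g,\qquad z=\nu_f-\nu_g,\qquad W=\phi_f^{-1}+\phi_g^{-1}.
$$
Then there are a field $V\in C^1(\Om;\RR^{n+1})$ and positive constants $c_0$, $C_0$ such that, on the whole of $\Om$,
\begin{gather}
|V|\le C_0|z|,\qquad V\cdot Du\le-c_0W|z|^2,\label{V1}\\
\bigl|\dv V-(F[f]-F[g])\bigr|\le C_0\,(|z|+W|z|^2).\label{V2}
\end{gather}
\end{lm}

\begin{proof}
Let $M_f$, $M_g$ be the hypersurfaces of the two caps, and set $X_f=(x,f)$, $X_g=(x,g)$. Let $S_f$ and $S_g$ be the shape operators at these points, extended to symmetric operators of $\RR^{n+1}$ by $S_f\nu_f=0$ and $S_g\nu_g=0$. For every $\xi\in\RR^{n+1}$ we have that
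\begin{equation}\label{derivatives}
\pa_\xi X_f=\xi-\frac{\xi\cdot\nu_f}{\phi_f}\,e,\qquad
\pa_\xi\nu_f=S_f\xi-\frac{\xi\cdot\nu_f}{\phi_f}\,S_fe,
\end{equation}
and likewise for $g$.

We shall work on the hyperplane $\Pi=\mu^\perp$, where $\mu=\nu_f+\nu_g$. Notice that $z\in\Pi$. Also, $|\mu|$ is bounded away from zero, because $\mu\cdot e>0$ in $\Om$ and $|\mu|\to2$ at $\Ga$, by Lemma \ref{lm:normals}. Set
$$
Z=\frac{S_fe}{\phi_f}+\frac{S_ge}{\phi_g}.
$$
If $\xi\in\Pi$, then $\xi\cdot\nu_f=-\xi\cdot\nu_g=\xi\cdot z/2$, and \eqref{derivatives} gives that
\begin{gather}
\pa_\xi u=-\tfrac12W\,\xi\cdot z,\qquad
\pa_\xi z=(S_f-S_g)\xi-\tfrac12(\xi\cdot z)\,Z,\label{tangential}\\
|\pa_\xi X_f|+|\pa_\xi X_g|\le(2+W|z|)\,|\xi|.\label{speed}
\end{gather}
In the remaining direction, since $\mu\cdot\nu_f=\mu\cdot\nu_g=|\mu|^2/2$, we find that
\begin{equation}\label{normal}
\pa_\mu\mu=(S_f+S_g)\mu-\tfrac12|\mu|^2Z.
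\end{equation}

Next, we linearize $F$. Let $Q_f$ be the reflection in the hyperplane orthogonal to $\nu_f+\mu/|\mu|$. It maps $\nu_f^\perp$ onto $\Pi$, so that $\hat S_f=Q_fS_fQ_f$ annihilates $\mu$, and its eigenvalues on $\Pi$ are the principal curvatures at $X_f$. Since $Q_f=I-2\nu_f\otimes\nu_f+O(|z|)$, we have that $\hat S_f=S_f+O(|z|)$. We define $\hat S_g$ in the same way and set
$$
A=\int_0^1F'\bigl((s\hat S_f+(1-s)\hat S_g)|_\Pi\bigr)\,ds\ \mbox{ on }\Pi,\qquad A\mu=0 .
$$
The operator $A$ is symmetric, bounded and uniformly positive definite on $\Pi$, and
\begin{equation}\label{Fdifference}
F[f]-F[g]=\tr\bigl(A(\hat S_f-\hat S_g)\bigr)=\tr\bigl(A(S_f-S_g)\bigr)+O(|z|).
\end{equation}
Moreover, $A$ is the value at $(X_f,X_g)$ of a $C^1$ function, defined on the open subset of $M_f\times M_g$ where the normals are not opposite and the curvatures belong to $\cU$. It is here that we use the $C^3$ regularity of the hypersurfaces. The pairs $(X_f,X_g)$ stay in a compact part of that subset, and hence \eqref{speed} yields:
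\begin{equation}\label{DA}
|\pa_\xi A|\le C\,(1+W|z|)\,|\xi|\ \mbox{ for }\xi\in\Pi .
\end{equation}

We now choose $V=Az$. Then \eqref{V1} follows from the first formula in \eqref{tangential}. To prove \eqref{V2}, we fix a point and an orthonormal basis $\xi_1,\dots,\xi_n$ of $\Pi$ at that point, so that
$$
\dv V=\sum_{i=1}^n\xi_i\cdot\pa_{\xi_i}V+|\mu|^{-2}\,\mu\cdot\pa_\mu V .
$$
By \eqref{tangential} and \eqref{DA},
\begin{align*}
\sum_{i=1}^n\xi_i\cdot\pa_{\xi_i}V
&=\sum_{i=1}^nA\xi_i\cdot\pa_{\xi_i}z+\sum_{i=1}^n\xi_i\cdot(\pa_{\xi_i}A)z\\
&=\tr\bigl(A(S_f-S_g)\bigr)-\tfrac12V\cdot Z+O(|z|+W|z|^2).
\end{align*}
On the other hand, $V\cdot\mu$ vanishes identically, and hence \eqref{normal} gives that
$$
|\mu|^{-2}\,\mu\cdot\pa_\mu V=-|\mu|^{-2}\,V\cdot\pa_\mu\mu=\tfrac12V\cdot Z+O(|z|).
$$
The terms containing $Z$, which may be as large as $W|z|$, cancel in the sum. We conclude by \eqref{Fdifference}.
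\end{proof}

We can now carry out step (ii).

\begin{lm}\label{lm:parallel}
Let $f$ and $g$ be admissible caps on $\Om$ and $u=f-g$. There are positive constants $s_0$ and $C_1$ such that, if $k>\sup_\Om u-s_0$ and $\psi=(u-k)_+$, then
\begin{equation}\label{parallel}
\int_{\Om^\de}\psi\,\bigl(F[g]-F[f]-C_1\phi_f\,\psi\bigr)\,dx\le C_1\int_{\Ga^\de}|\nu_f-\nu_g|\,dS
\end{equation}
for every small $\de>0$. The constants do not depend on $k$ and $\de$.
\end{lm}

\begin{proof}
Take $s_0=c_0/(2C_0)$, so that $C_0\psi\le c_0/2$. Where $\psi>0$, Lemma \ref{lm:div} and Young's inequality give that
\begin{align*}
\dv(\psi V)&\le\psi\,(F[f]-F[g])+C_0\psi|z|-\tfrac12c_0W|z|^2\\
&\le\psi\,(F[f]-F[g])+\frac{C_0^2}{2c_0}\,\frac{\psi^2}{W}.
\end{align*}
Almost everywhere on $\{\psi=0\}$, the first and the last member vanish. The field $\psi V$ is Lipschitz continuous on the closure of the convex set $\Om^\de$, so we can apply the divergence theorem. Since $1/W\le\phi_f$ and $|\psi V|\le s_0C_0|z|$, we obtain \eqref{parallel}.
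\end{proof}

Condition \eqref{almostconvex} is needed only in the following lemma, which is step (iii).

\begin{lm}\label{lm:stretch}
Let $M\subset\{|t|\le L\}$ be a closed $C^3$ hypersurface satisfying {\rm(S)} and \eqref{almostconvex}, with $\ka(M)\subset\cK$, and let $f$ be its upper function. There are positive constants $\beta$ and $\ep_0$, depending only on $n$, $F$, $\cK$, $\La$ and $L$, such that
$$
f_\ep=f+\ep\exp\bigl(\beta(f+L)\bigr)
$$
is an admissible cap for $|\ep|\le\ep_0$. Moreover, for $0<\ep\le\ep_0$,
\begin{equation}\label{margin}
F[f_\ep]\le F[f]-\ep\phi_f\ \mbox{ and }\ F[f_{-\ep}]\ge F[f]+\ep\phi_f\quad\mbox{where }\phi_f\le1/2.
\end{equation}
\end{lm}

\begin{proof}
Set $H(t)=t+\ep\exp(\beta(t+L))$. If $H'>0$ on $[-L,L]$, the map $(x,t)\mapsto(x,H(t))$ transforms $M$ into a closed $C^3$ hypersurface with the same shadow and the same vertical tangent hyperplanes. Hence $f_\ep=H(f)$ is a cap.

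Fix a point of $\Om$, write $\phi=\phi_f$, $S=S[f]$, $\la=H'(f)$, and let $E$ be a unit vector with $Df=|Df|E$. We have that $\phi_{f_\ep}=\vartheta\phi$ and $P_{f_\ep}=TP_f=P_fT$, where
$$
\vartheta=\bigl(\phi^2+\la^2(1-\phi^2)\bigr)^{-1/2},\qquad T=I-(1-\vartheta)\,E\otimes E .
$$
Thus, \eqref{shape} gives that
\begin{equation}\label{stretched}
S[f_\ep]=\la\vartheta\,TST-H''(f)\,\vartheta^3\phi\,(1-\phi^2)\,E\otimes E .
\end{equation}
Suppose that $|H'-1|+|H''|$ is small enough on $[-L,L]$. Then the eigenvalues of $\la\vartheta\,TST$ and $S[f_\ep]$ lie in a fixed compact, convex, permutation-invariant neighborhood of $\cK$ in $\cU$; in particular, $f_\ep$ is admissible. Also, $\vartheta$ lies between $1$ and $1/\la$, and
$$
|\la\vartheta-1|\le C|\la-1|\phi^2,\quad\mbox{since}\quad(\la\vartheta)^{-2}=1-\phi^2(1-\la^{-2}).
$$
The required smallness, and the constants $c$ and $C$ in this proof, do not depend on $\beta$ and $\ep$.

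Let $\ep>0$, so that $\vartheta\le1<\la$. By \eqref{almostconvex}, $S_0=S+\La\phi I$ is non-negative. The matrix $TS_0T$ has the same eigenvalues as $S_0^{1/2}T^2S_0^{1/2}$, which is not larger than $S_0$. Moreover, $TST\le TS_0T-\La\phi\vartheta^2I$. It follows that each of the ordered eigenvalues of $\la\vartheta\,TST$ exceeds the corresponding one of $S$ by at most $C(\la-1)\phi$. By \eqref{elliptic} and \eqref{stretched}, if $\phi\le1/2$ we get that
$$
F[f_\ep]-F[f]\le\bigl(C(\la-1)-cH''(f)\bigr)\phi=-\ep\,(c\beta^2-C\beta)\exp\bigl(\beta(f+L)\bigr)\,\phi .
$$
If $\ep<0$, then $\la<1\le\vartheta$ and the two matrix inequalities are reversed. Hence
$$
F[f_\ep]-F[f]\ge|\ep|\,(c\beta^2-C\beta)\exp\bigl(\beta(f+L)\bigr)\,\phi .
$$
We first choose $\beta$ so that $c\beta^2-C\beta\ge1$, and then $\ep_0$ so that $|H'-1|+|H''|$ is as small as required.
\end{proof}

\section{The Li--Nirenberg problem}

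We now let the parallel surface approach $\Ga$. The outcome is that the supremum of $u$ is almost attained at a fixed distance from $\Ga$.

\begin{theorem}\label{th:collar}
Let $M$, $\beta$ and $\ep_0$ be as in Lemma \ref{lm:stretch}, let $f$ and $g$ be given by \eqref{bigraph}, and let $u=f-g$. Set $\de_0=r/8$, where $r$ is a radius for the interior ball condition of $G$. If $0\le\eta<\ep_0$ and
$$
F[f]\le F[g]+\eta\,(\phi_f+\phi_g)\ \mbox{ in }\Om,
$$
then
\begin{equation}\label{collar}
\sup_\Om u\le\max_{\ovr{\Om^{\de_0}}}u+2\exp(2\beta L)\,\eta .
\end{equation}
\end{theorem}

\begin{proof}
Fix $\ep\in(\eta,\ep_0]$. By Lemma \ref{lm:normals}, $\phi_f,\phi_g\le1/2$ in $\Om\setminus\Om^{\de_0}$. Applying Lemma \ref{lm:stretch} to $M$ and to its reflection, we find that
\begin{equation}\label{strict}
F[g_{-\ep}]-F[f_\ep]\ge(\ep-\eta)\,\phi_f\ \mbox{ in }\Om\setminus\Om^{\de_0}.
\end{equation}
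We claim that the supremum of $u_\ep=f_\ep-g_{-\ep}$ on $\Om$ equals its maximum on $\ovr{\Om^{\de_0}}$.

Suppose not, and let $s_0$ and $C_1$ be the constants of Lemma \ref{lm:parallel} for the caps $f_\ep$ and $g_{-\ep}$. We can choose $k<\sup_\Om u_\ep$ so close to the supremum that $\psi=(u_\ep-k)_+$ vanishes on $\Om^{\de_0}$, $\sup_\Om\psi<s_0$ and $C_1\psi\le(\ep-\eta)/2$. Since $\phi_{f_\ep}\le\phi_f$, from \eqref{parallel}, \eqref{strict} and Lemma \ref{lm:normals} we obtain that
$$
\frac{\ep-\eta}{2}\int_{\Om^\de}\psi\,\phi_f\,dx\le C_1\int_{\Ga^\de}|\nu_{f_\ep}-\nu_{g_{-\ep}}|\,dS=O(\sqrt\de)\ \mbox{ as }\de\to0^+.
$$
Thus $\psi\equiv0$ in $\Om$, against the choice of $k$. This proves the claim.

Since $0\le u_\ep-u\le2\ep\exp(2\beta L)$, \eqref{collar} follows by letting $\ep$ decrease to $\eta$.
\end{proof}

\begin{theorem}[Symmetry]\label{th:symmetry}
Let $F$ satisfy \eqref{elliptic} and let $M\subset\RR^{n+1}$ be a closed hypersurface of class $C^3$ with $\ka(M)\subset\cU$. Suppose that $M$ is convex or, more generally, that it satisfies {\rm(S)} and \eqref{almostconvex}.

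If \eqref{ordered} holds, then $M$ is symmetric about a horizontal hyperplane.
\end{theorem}

\begin{proof}
Theorem \ref{th:collar} applies with $\eta=0$, so that $u$ attains its supremum at a point of $\Om$. By \eqref{linear}, $a^{ij}u_{ij}-b\cdot Du\ge0$ in $\Om$. The strong maximum principle \cite[Theorem 3.5]{GT} implies that $u$ is constant. By \eqref{bigraph}, $G$ and $M=\pa G$ are symmetric about the hyperplane $t=u/2$.
\end{proof}

To measure how much the curvatures at the two ends of a chord differ, we use the possibly infinite quantity
$$
[F]_M=\sup_\Om\frac{|F[f]-F[g]|}{\phi_f+\phi_g}
=\sup\frac{|F(\ka(X^+))-F(\ka(X^-))|}{(\nu(X^+)-\nu(X^-))\cdot e},
$$
where $X^+$ and $X^-$ are the upper and lower ends of an arbitrary vertical chord of $G$.

\begin{theorem}[Stability]\label{th:stability}
Let $F$ satisfy \eqref{elliptic} and let $M$ be a closed convex hypersurface of class $C^3$ with $\ka(M)\subset\cK$. Then
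\begin{equation}\label{stability}
\osc_\Om\,(f-g)\le C\,[F]_M,
\end{equation}
where $C$ depends only on $n$, $F$, $\cK$ and an upper bound $L$ for the diameter of $M$.
\end{theorem}

\begin{proof}
After a vertical translation, $M\subset\{|t|\le L\}$. Set $\eta=[F]_M$. We can assume that $\eta<\ep_0$, because $|u|\le2L$. By Blaschke's rolling theorem, we can take $r=1/\max_{\ka\in\cK}|\ka|$.

The functions $f$ and $g$ are concave, and hence $|Df|,|Dg|\le4L/\de_0$ in $\Om^{\de_0/2}$. Therefore, by \eqref{linear}, the non-negative function $v=\sup_\Om u-u$ solves in that set a uniformly elliptic equation, with controlled coefficients and a right-hand side bounded by $2\eta$. We apply Harnack's inequality \cite[Theorems 9.20 and 9.22]{GT} along segments of the convex set $K=\ovr{\Om^{\de_0}}$, and then \eqref{collar}:
$$
\max_Kv\le C\,(\min_Kv+\eta)\le C\eta .
$$
This means that $\sup_\Om u\le\min_Ku+C\eta$. Finally, \eqref{collar} for the reflection of $M$ gives that $\min_Ku\le\inf_\Om u+C\eta$.
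\end{proof}

\begin{remark}
No bound on the derivatives of the curvatures enters the constant in \eqref{stability}. The linear rate is optimal: if $M$ is the image of the unit sphere under $(x,t)\mapsto(x,t+s|x|^2)$, then $f-g=2s|x|^2$, while $[F]_M=O(s)$ as $s\to0^+$.
\end{remark}

\section{Loss of symmetry without convexity}

In this section $n\ge3$ and
$$
F=\frac{\si_2}{\si_1}=\frac12\Bigl(\si_1-\frac{|\ka|^2}{\si_1}\Bigr)
$$
on the convex cone $\cU=\{\si_1>0,\ \si_2>0\}=\{\si_1>|\ka|\}$. This function is smooth and concave. It is also elliptic, since
$$
2\si_1^2\,\frac{\pa F}{\pa\ka_i}=(\si_1-\ka_i)^2+\sum_{j\ne i}\ka_j^2>0\ \mbox{ in }\cU .
$$

The shadow will be $\Om=\{x:|x|<2,\ \Phi(x)<1\}$, where
$$
\Phi(x)=|x|^2+x_2^2+\ep_1x_1^3x_2 .
$$
We fix $\ep_1>0$ so small that $\Phi$ is uniformly convex for $|x|\le2$ and larger than $1$ for $|x|=2$. The cylinder $\Ga\times\RR$ is convex and has $n-1\ge2$ positive principal curvatures, so that its curvatures belong to $\cU$. On it, $F'$ splits into a positive definite tensor $a=(a^{ij})$ on $\Ga$ and a vertical entry $\al>0$. Both depend only on $y\in\Ga$. In the next two lemmas, $\na$ is the covariant derivative of $\Ga$.

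The first lemma isolates the effect of the lack of a variational structure. For the mean curvature, $a$ would be the identity and the statement would contradict the divergence theorem.

\begin{lm}\label{lm:form}
There is a smooth $1$-form $Y$ on $\Ga$ such that $a^{ij}\na_iY_j=1$.
\end{lm}

\begin{proof}
We first show that no smooth function $m\not\equiv0$ satisfies $\dv(ma)=0$ on $\Ga$. Let $S_\Ga$ be the shape operator of $\Ga$ and let $q$ be the value of $F$ on the cylinder, regarded as a function on $\Ga$. We have that
$$
\hat a:=\si_1a=(\si_1-q)I-S_\Ga,
$$
and hence $\dv\hat a=-dq$, by Codazzi's equations. If $\dv(ma)=0$, then $\hat m=m/\si_1$ satisfies $d\hat m=\hat m\,\omega$, where $\omega=\hat a^{-1}dq$. Along curves this is a linear differential equation, so that $\hat m$ never vanishes. Therefore $\omega=d\log|\hat m|$ is closed.

Now, near $y_0=(0,\dots,0,1)$, $\Ga$ is a graph over the variables $x'=(x_1,\dots,x_{n-1})$. This graph differs from that of the ellipsoid $|x|^2+x_2^2=1$ by $-\ep_1x_1^3x_2/2+O(|x'|^6)$. At $y_0$, the operators $S_\Ga$ and $a$ are diagonal, and the first two entries of $S_\Ga$ are $1$ and $2$. Thus,
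$$
q=q_0+3\ep_1a^{11}(y_0)\,x_1x_2+O(|x'|^3),
$$
where $q_0$ corresponds to the ellipsoid and is even in each variable. It follows that, at $y_0$, $dq=0$ and
$$
\pa_1\omega_2-\pa_2\omega_1=3\ep_1a^{11}\Bigl(\frac1{\hat a^{22}}-\frac1{\hat a^{11}}\Bigr)\ne0,
$$
which is a contradiction.

The elliptic operator $a^{ij}\na_{ij}$ on $\Ga$ has index zero, and its kernel consists of the constants. Hence its range is the orthogonal complement of a smooth function $m\not\equiv0$. By the maximum principle, the constant $1$ is not in the range, so we can assume that $\int_\Ga m=1$. For $Y^0=-\dv(ma)$, an integration by parts gives that
$$
c:=\int_\Ga m\,a^{ij}\na_iY^0_j=\int_\Ga|Y^0|^2>0 .
$$
We can therefore solve the equation $a^{ij}\na_{ij}v=c-a^{ij}\na_iY^0_j$, and take $Y=(Y^0+dv)/c$.
\end{proof}

We next realize a multiple of $Y$ as the average of a weighted gradient over thin horizontal layers, in the spirit of the laminates used in homogenization. We call a smooth function on $\Ga\times(0,\infty)$ {\it temperate} if it and each of its derivatives are $O(t^{-N})$ as $t\to0^+$, for some $N$ depending on the derivative.

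\begin{lm}\label{lm:layers}
There are smooth functions $B$ and $R>0$ on $\Ga\times(0,\infty)$ such that $B$, $R$ and $1/R$ are temperate and, for small $t$,
\begin{gather}
|B-1/t|\le C,\qquad|R\,\pa_tB|\le Ct^2,\label{layers1}\\
a^{ij}\na_i(R\,\na_jB)+\al\,\pa_t(R\,\pa_tB)\ge1/2.\label{layers2}
\end{gather}
\end{lm}

\begin{proof}
Set $p=n+1$. Any $1$-form on $\Ga$ can be written as
$$
\sum_{i=1}^ny_i\,dx_i=\sum_{i=1}^n(C+y_i)\,dx_i+C\,d\Bigl(-\sum_{i=1}^nx_i\Bigr),
$$
with smooth functions $y_i$ and a large constant $C$. Hence, after a rescaling, there are smooth functions $\rho_l>0$ and $b_l$ on $\Ga$ such that
\begin{equation}\label{decomposition}
2p\,Y=\sum_{l=1}^p\rho_l\,db_l,\qquad|b_l|\le1/4 .
\end{equation}
We extend $\rho_l$ and $b_l$ to all $l\in\mathbb Z$ with period $p$.

Let $0<\eta<1/2$, and let $\chi$ be a smooth non-decreasing function on $[0,1]$, equal to $0$ near $0$ and to $1$ on $[\eta,1]$. For $\theta\in[l,l+1]$, with $\chi$ evaluated at $\theta-l$, we define
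$$
B^0(y,\theta)=l-1+b_{l-1}+\chi\,(1+b_l-b_{l-1}),\qquad
\rho(y,\theta)=(1-\chi)\rho_{l-1}+\chi\rho_l .
$$
The functions $B^0-\theta$ and $\rho$ are smooth and $p$-periodic in $\theta$. On the {\it layer} $[l+\eta,l+1]$ we have that $B^0=l+b_l$ and $\rho=\rho_l$. Since $1+b_l-b_{l-1}\ge1/2$, we also have that
$$
\pa_\theta B^0\ge0,\qquad|\na\pa_\theta B^0|\le C\,\pa_\theta B^0,\qquad
|\na B^0|+|\na^2B^0|+\rho+|\na\log\rho|\le C,
$$
with $C$ independent of $\eta$.

Let $J(y,\theta)$ be a smooth positive function, $p$-periodic in $\theta$ and such that $|\na\log J|\le1$; it will be chosen shortly. With $\theta=1/t$, we set
$$
B=B^0-\int_0^ts^2\,\frac{J}{\rho}(y,1/s)\,ds,\qquad
\frac1R=\frac1\rho+\frac{\pa_\theta B^0}{t^4J}.
$$
Then $B$, $R$ and $1/R$ are temperate and
$$
R\,\pa_tB=-t^2J,
$$
so that \eqref{layers1} holds. Moreover, $R\le\rho$, with equality on the layers, and $|\na\log R|\le C$. Thus, both $a^{ij}\na_i(R\,\na_jB^0)$ and $a^{ij}\na_i(\rho\,\na_jB^0)$ are bounded in absolute value by a constant $C_*$ that depends neither on $\eta$ nor on $J$.

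Let $\zeta(\theta)\ge0$ be smooth, $1$-periodic, equal to $1$ on $[0,\eta]$, and with mean value at most $2\eta$. We obtain that
$$
a^{ij}\na_i(R\,\na_jB^0)\ge\ell(y,\theta):=a^{ij}\na_i(\rho\,\na_jB^0)-2C_*\zeta(\theta).
$$
The function $\ell$ does not depend on $J$. By \eqref{decomposition} and Lemma \ref{lm:form}, its mean value $\bar\ell(y)$ in $\theta$ is at least $2(1-\eta)-5C_*\eta$. We fix $\eta$ so that $\bar\ell\ge1$ and choose
$$
J=J_0+\frac1\al\int_0^\theta(\bar\ell-\ell)\,d\theta',
$$
where the constant $J_0$ is so large that $J>0$ and $|\na\log J|\le1$.

Finally, $B-B^0$ and its derivatives along $\Ga$ are $O(t^3)$, while $\pa_t(R\,\pa_tB)=\pa_\theta J-2tJ$. Hence the left-hand side of \eqref{layers2} is at least
$$
\ell+\al\,\pa_\theta J-Ct=\bar\ell-Ct\ge1-Ct,
$$
and the proof is complete.
\end{proof}

\begin{theorem}[Loss of symmetry]\label{th:example}
Let $n\ge3$ and $F=\si_2/\si_1$. There is a closed hypersurface $M\subset\RR^{n+1}$ of class $C^\infty$, with $\si_1>0$ and $\si_2>0$, such that:
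\begin{enumerate}[(a)]
\item $M$ satisfies {\rm(S)}, and \eqref{ordered} holds with strict inequality on every chord;
\item $\ka_i\ge-C_\gamma|\nu\cdot e|^\gamma$ on $M$, for every $\gamma\in(0,1)$ and $i=1,\dots,n$;
\item $M$ is not symmetric about any horizontal hyperplane.
\end{enumerate}
\end{theorem}

\begin{proof}
We shall construct a symmetric hypersurface $M_0$ and then displace its upper half vertically. Below, the exponent $N$ may change from line to line.

{\it Step 1: the model on the cylinder.} For $k>0$, we define
$$
h_1=-\exp(-2kB),\qquad w=R^{1/2}\exp(kB-2k/t).
$$
By Lemma \ref{lm:layers}, the functions $w\exp(k/t)$, its reciprocal, and $h_1\exp(2k/t)$ are temperate. In particular, $w$ and $h_1$ vanish to infinite order at $t=0$. Since $w^2dh_1=2k\exp(-4k/t)\,R\,dB$, the expression
$$
\cP_0h_1:=a^{ij}\na_i(w^2\na_jh_1)+\al\,\pa_t(w^2\pa_th_1)
$$
equals $2k\exp(-4k/t)$ times the sum of the left-hand side of \eqref{layers2} and $4k\al t^{-2}R\,\pa_tB$. By \eqref{layers1}, we can fix $k$ so small that
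\begin{equation}\label{model}
\cP_0h_1\ge\tfrac12k\exp(-4k/t)\ \mbox{ for small }t>0 .
\end{equation}

{\it Step 2: the symmetric hypersurface.} Let $\Psi\ge0$ be a smooth, even, convex function on $\RR$ that vanishes exactly on $[-1,1]$. The hypersurface
$$
\{(x,t):|x|<2,\ \Phi(x)+\Psi(t)=1\}
$$
is smooth, closed and convex. It has at least $n-1$ positive principal curvatures at each point, so that they belong to $\cU$. If $\Psi(3)$ is small, its portion in $\{|t|\le3\}$ is parametrized by
$$
\bigl(y-U(y,t)\,\bn(y),\,t\bigr),\qquad y\in\Ga,
$$
where $\bn$ is the outward normal to $\Ga$. Here $U$ is even in $t$, $U=0$ for $|t|\le1$, and $\pa_tU>0$ for $1<t\le3$.

We define $M_0$ by replacing $U$ with
$$
U_0=U+s\,\chi_0(t)\int_0^{|t|}w(y,t')\,dt',
$$
where $\chi_0\in C_c^\infty(-3,3)$ is even and equals $1$ on $[-2,2]$. We fix $s>0$ so small that $M_0$ is embedded, its curvatures belong to $\cU$, and $\pa_tU_0>0$ for $0<t\le3$. Then $M_0$ is smooth, symmetric about $\{t=0\}$ and contained in $\ovr\Om\times\RR$. On it, $\phi=\nu\cdot e$ has the sign of $t$, and hence $M_0$ satisfies (S).

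{\it Step 3: the displacement.} From now on, $\na$ and $F^{ij}=(F')^{ij}$ refer to $M_0$. On $M_0^+=M_0\cap\{t>0\}$ we consider the elliptic operator
$$
\cP h=F^{ij}\na_i(\phi^2\na_jh).
$$
For small $t>0$, $U_0$ and its derivatives up to the second order are $O(t^{-N}\exp(-k/t))$. Thus, in the coordinates $(y,t)$, the metric, the Christoffel symbols and the tensor $F^{ij}$ differ from those of the cylinder by quantities of this order. Also $\phi=s\,w\,(1+\varrho)$, where $\varrho$ and $\na\varrho$ are of the same order. Consequently,
\begin{equation}\label{errors}
|\cP h_1-s^2\cP_0h_1|+\phi\,(|\na h_1|^2+|\na^2h_1|^2)=O\bigl(t^{-N}\exp(-5k/t)\bigr).
\end{equation}
By \eqref{model}, there is $t_0\in(0,1)$ such that $\cP h_1>0$ for $0<t\le t_0$.

To extend $h_1$, choose $c>0$ such that $h_1<-2c$ on $\{t=t_0\}$, and then $t_1\in(0,t_0)$ such that $h_1>-c/2$ on $\{t=t_1\}$. On $M_0\cap\{t\ge t_1\}$ the operator $\cP$ is uniformly elliptic and has no term of order zero. By solving a Dirichlet problem with boundary value $-c$ and a small positive right-hand side, we find there a smooth $h_2$ with $\cP h_2>0$ and $|h_2+c|<c/4$. Let $\varphi$ be a smooth convex function with $\varphi(\tau)=|\tau|$ for $|\tau|\ge c/4$. We set
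$$
h=\tfrac12\bigl(h_1+h_2+\varphi(h_1-h_2)\bigr)\ \mbox{ for }t_1\le t\le t_0,
$$
$h=h_2$ for $t\ge t_0$, $h=h_1$ for $0<t\le t_1$, and $h=0$ for $t\le0$.

The function $h$ is smooth on $M_0$ and is not constant on $M_0^+$. Since $|\varphi'|\le1$ and $\varphi''\ge0$, we have that $\cP h>0$ on $M_0^+$. By \eqref{model} and \eqref{errors} near $t=0$, and by compactness elsewhere,
\begin{equation}\label{absorb}
\phi\,(|\na h|^2+|\na^2h|^2)\le C\,\cP h\ \mbox{ on }M_0^+ .
\end{equation}

{\it Step 4: conclusion.} For small $\ep>0$, let $M$ be the image of $M_0$ under the embedding $X\mapsto X+\ep h(X)e$. Its curvatures belong to $\cU$. The embedding does not change the projection on $\RR^n$, so that $M$ has the same shadow and the same vertical tangent hyperplanes as $M_0$. Hence $M$ satisfies (S). Also, (c) holds, because $f-g=\ep h$ is not constant.

Let $F_\ep(X)$ be the value of $F(\ka)$ for $M$ at the image of $X$. The displacement has normal component $h\phi$ and tangential component $h\,e^\top$. Therefore, if $S$ is the shape operator of $M_0$,
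$$
\frac{d}{d\ep}F_\ep\Big|_{\ep=0}=-F^{ij}\bigl(\na_{ij}(h\phi)+(S^2)_{ij}\,h\phi\bigr)+h\,e^\top\cdot\na F_0 .
$$
The right-hand side vanishes if $h$ is replaced by $1$, which corresponds to a translation. Hence, on $M_0^+$, it equals
$$
-F^{ij}(\phi\,\na_{ij}h+2\na_i\phi\,\na_jh)=-\phi^{-1}\cP h .
$$
Since $F_\ep(X)$ is a smooth function of $X$, $\ep\na h$ and $\ep\na^2h$, Taylor's formula and \eqref{absorb} give that
$$
F_\ep-F_0\le-\ep\,\phi^{-1}\cP h+C\ep^2(|\na h|^2+|\na^2h|^2)\le-\ep\,(1-C\ep)\,\phi^{-1}\cP h<0
$$
on $M_0^+$, if $\ep$ is small. The lower half of $M_0$ has not been moved, and so, by symmetry, $F_0(X)$ is the value of $F(\ka)$ at the lower end of the chord below the image of $X$. This proves (a).

It is enough to check (b) near $\Ga\times\{0\}$. At the point with parameters $(y,t)$, the curvatures of $M$ differ from those of the convex cylinder by $O(|t|^{-N}\exp(-k/|t|))$. On the other hand, $|\nu\cdot e|$ is the Jacobian of the projection on $\RR^n$, so that it is comparable with $|\phi|\ge c\,|t|^N\exp(-k/|t|)$. These two bounds imply (b).
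\end{proof}

\begin{remark}
Two questions are not answered here. First, Lemma \ref{lm:form} fails when $\Ga$ is a curve, and we do not know whether (S) alone suffices for general $F$ when $n=2$. Secondly, Lemma \ref{lm:div} uses strict ellipticity and one derivative of the curvature. Our theorems therefore do not cover hypersurfaces that are only of class $C^2$, or degenerate cases, which for $F=\si_m$ and convex $M$ are treated in \cite{Gh}.
\end{remark}

\end{document}
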